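\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,tikz}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\opa}{\overline{\mathrm{pa}}}
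\newcommand{\lat}{\mathrm{lat}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\tail}{\mathrm{tail}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Parameter Identification by Matrix Completion for Linear Causal Models With Arbitrarily Structured Latent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a criterion for rational identifiability in linear structural equation models whose latent variables may have arbitrary parents and children. The criterion places the parameters and the observed covariances in one symmetric matrix of deficient rank and recovers unknown entries from linear relations among its rows. It strictly extends the latent-subgraph criterion of Sturma and Drton. Besides semi-direct effects, it applies to direct effects, to effects between latent variables, and to error variances. We also prove a converse: the criterion identifies every coefficient that can be found by solving any number of linear systems, each affine in the covariance matrix, for the coefficients of one structural equation. The proof shows that a locally identifiable coefficient is rationally identifiable whenever its gradient with respect to the covariance matrix has rank at most two, and this bound is sharp. At each fixed order, the criterion can be checked in randomized polynomial time without integer programming.
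\end{abstract}

\section{Introduction}

A causal effect can be estimated from observational data only if the distribution of the observed variables determines it. In linear models, one usually asks for a rational formula that expresses the effect in terms of observed covariances. This paper is about finding such formulas when nothing is assumed about the position of the latent variables in the causal graph.

Let $G=(V,D)$ be a directed graph without loops, possibly with cycles, whose nodes $V=\cO\sqcup\cL$ are divided into observed and latent ones. The associated model is
\begin{equation}\label{eq:sem}
X=\Lambda^\top X+\varepsilon,
\end{equation}
where $\Lambda=(\lambda_{uw})$ is supported on $D$ and the errors $\varepsilon_w$ are independent with variances $\phi_w>0$. We observe the covariance matrix $\Sigma$ of $X_\cO$. Adding to a direct effect between observed nodes the effects along all paths with latent interior gives the matrix of \emph{semi-direct effects}
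\[
\oL=(\ol_{uw})=\Lambda_{\cO,\cO}+\Lambda_{\cO,\cL}(I-\Lambda_{\cL,\cL})^{-1}\Lambda_{\cL,\cO}.
\]

The closest earlier work is that of \citet{SD}, whose \emph{latent-subgraph criterion} (LSC) is sufficient for rational identifiability of a column of $\oL$ in an arbitrary graph. It generalizes the half-trek criteria of \citet{FDD} and \citet{BDSW}. For graphs in which all latent nodes are sources, \citet{HSRDG} recently gave an edgewise criterion that allows auxiliary nodes with unidentified parents. Edgewise identification by determinants appears in \citet{Weihs}, and the reuse of identified coefficients is the subject of \citet{CKB}. Conditions for effects that involve latent variables are given by \citet{Ankan} and \citet{Dong}. Computer algebra offers a different route, which finds formulas up to a prescribed degree \citep{HMS}.

Each application of the LSC solves one linear system, which must deliver an entire column of $\oL$. The system does not use the constraints that latent mediators impose on $\oL$. These restrictions matter already in small graphs.

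\begin{figure}[t]
\centering
\tikzset{ob/.style={circle,draw,thick,inner sep=0.3mm,minimum size=0.6cm},
la/.style={ob,fill=lightgray},
oe/.style={-latex,thick,blue},
le/.style={-latex,thick,red,dashed}}
\begin{tikzpicture}
\node[ob] (p1) at (0,1.1) {$p_1$};
\node[ob] (p2) at (0,-0.1) {$p_2$};
\node[la] (h) at (1.5,0.5) {$h$};
\node[ob] (z) at (3,1.1) {$z$};
\node[ob] (v) at (3,-0.1) {$v$};
\node[la] (c) at (1.5,-1.1) {$c$};
\draw[oe] (p1)--(h); \draw[oe] (p2)--(h);
\draw[le] (h)--(z); \draw[le] (h)--(v);
\draw[le] (c)--(p2); \draw[le] (c)--(v);
\node at (1.5,-1.9) {(a)};
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}
\node[ob] (y1) at (0,0) {$y_1$};
\node[ob] (p1) at (1.3,0) {$p_1$};
\node[ob] (v) at (2.6,0) {$v$};
\node[ob] (p2) at (3.9,0) {$p_2$};
\node[ob] (y2) at (5.2,0) {$y_2$};
\node[la] (h) at (2.6,1.3) {$h$};
\node[la] (c1) at (0.65,-1.1) {$c_1$};
\node[la] (c0) at (2.6,-1.1) {$c_0$};
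\node[la] (c2) at (4.55,-1.1) {$c_2$};
\foreach \x in {y1,p1,v,p2,y2} \draw[le] (h)--(\x);
\draw[le] (c1)--(y1); \draw[le] (c1)--(p1);
\draw[le] (c0)--(p1); \draw[le] (c0)--(p2);
\draw[le] (c2)--(p2); \draw[le] (c2)--(y2);
\draw[oe] (p1)--(v); \draw[oe] (p2)--(v);
\node at (2.6,-1.9) {(b)};
\end{tikzpicture}
\caption{Two graphs whose semi-direct effects are all identified by the completion criterion but not by the LSC. Latent nodes are gray, and edges with a latent tail are dashed.}
\label{fig:examples}
\end{figure}

\begin{example}\label{ex:intro}
In Figure~\ref{fig:examples}(a), two causes $p_1,p_2$ act on two outcomes $z,v$ through a latent mediator, and $p_2$ is confounded with $v$. The LSC fails at $v$, which has two semi-direct parents but only one instrument. Nevertheless,
\[
\ol_{p_2v}=\frac{\sigma_{p_2z}\,\sigma_{p_1v}}{\sigma_{p_2p_2}\,\sigma_{p_1z}}.
\]
In Figure~\ref{fig:examples}(b), all latent nodes are sources. Both effects on $v$ are rationally identifiable, but we will prove that no single linear system of the kind used by the LSC determines either of them. Two systems with different proxies for $h$ have to be combined.
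\end{example}

Our approach is to collect $\Lambda$, $\oL$, the error variances and $\Sigma$ in one matrix $M$ of rank $2|V|$. Identification then amounts to filling in unknown entries of $M$. The resulting \emph{completion criterion} has the following properties.
\begin{enumerate}
\item It is sufficient for rational identifiability, gives explicit formulas, and treats all parameters of the model, up to the scale of the latent variables (Theorem~\ref{thm:main}).
\item It strictly extends the LSC. Whatever the LSC certifies with separating sets of total size $k$, the new criterion certifies at order $k$ (Theorem~\ref{thm:lsc}).
\item It is complete for identification by linear systems, in the sense of Theorem~\ref{thm:complete}. No other choice of instruments, proxies or residuals in such systems can identify more.
\item At each fixed order, it can be checked in randomized polynomial time (Theorem~\ref{thm:algorithm}). The polynomial bound that \citet{SD} give for the LSC depends on their Conjecture~4.3 about an integer program.
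\end{enumerate}
We do not obtain a necessary and sufficient condition for rational identifiability itself.

The idea of filling in an entry by a vanishing minor comes from low-rank matrix completion \citep{KTT}, and the idea of adding up kernels of observed blocks comes from subspace identification \citep{PBN}. Bordered matrices and their matchings are standard in systems analysis \citep{Murota}. Matching ranks have also been used for linear non-Gaussian causal models \citep{Dai}. What we add is the application of these tools to $M$, together with the converse results.

Section~\ref{sec:prelim} fixes notation and recalls the LSC. Section~\ref{sec:cc} states the completion criterion, and Section~\ref{sec:algorithm} shows how to check it. Section~\ref{sec:systems} contains the converse results. The main proofs are in Appendix~\ref{app:main}, the remaining ones in Appendix~\ref{app:other}, and further examples in Appendix~\ref{app:examples}.

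\section{Preliminaries}\label{sec:prelim}

\subsection{The Covariance Matrix and the Semi-Direct Graph}

We treat the edge coefficients and error variances as indeterminates and work over the field $\bF=\bR(\lambda,\phi)$ that they generate. All ranks and supports are therefore generic ones. List the observed nodes first, let $J=(I\ \ 0)$ be the $|\cO|\times|V|$ matrix that selects them, and let $\Phi=\mathrm{diag}(\phi_w)$. Then
\begin{equation}\label{eq:sigma}
\Sigma=J(I-\Lambda)^{-\top}\Phi(I-\Lambda)^{-1}J^\top .
\end{equation}

For $u,w\in\cO$, write $u\rightsquigarrow w$ if $G$ has a nontrivial directed path from $u$ to $w$ whose interior nodes, if any, are latent. Put $\opa(w)=\{u:u\rightsquigarrow w\}$. The \emph{latent subgraph} $G_\lat$ consists of the edges with a latent tail. The \emph{semi-direct graph} $G_\sd$ is obtained from $G_\lat$ by adding an edge $u\to w$ whenever $u\rightsquigarrow w$. It may have loops. The coefficient matrices of these graphs are
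\[
\Lambda_\lat=\begin{pmatrix}0&0\\ \Lambda_{\cL,\cO}&\Lambda_{\cL,\cL}\end{pmatrix},
\qquad
\Lambda_\sd=\Lambda_\lat+J^\top\oL J .
\]
Block multiplication gives
\begin{equation}\label{eq:N}
I-\Lambda_\sd=N(I-\Lambda),\qquad
N=\begin{pmatrix}I&\Lambda_{\cO,\cL}(I-\Lambda_{\cL,\cL})^{-1}\\0&I\end{pmatrix}.
\end{equation}
Since $NJ^\top=J^\top$ and $J(I-\Lambda_\lat)^{-1}J^\top=I$, we obtain
\begin{equation}\label{eq:total}
(I-\Lambda)^{-1}J^\top=(I-\Lambda_\sd)^{-1}J^\top=(I-\Lambda_\lat)^{-1}J^\top(I-\oL)^{-1}.
\end{equation}
Thus $\Lambda_\sd$ and $\Lambda$ give the same matrix $\Sigma$, and
\begin{equation}\label{eq:factor}
\Sigma=(I-\oL)^{-\top}\Omega(I-\oL)^{-1},
\end{equation}
where $\Omega$ is the observed covariance matrix of $G_\lat$. This is the factorization of \citet{SD}. It also holds for the model of $G_\sd$, in which the nonzero entries of $\oL$ are free parameters.

\subsection{Identifiability}

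An element $f\in\bF$ is \emph{rationally identifiable} if it lies in the subfield $\bR(\Sigma)$ generated by the observed covariances. Equivalently, $f$ agrees with a rational function of $\Sigma$ outside a proper algebraic set of parameters.

Parameters attached to a latent variable depend on its scale. A \emph{scaling set} is a set $D_0\subseteq D$ of edges with distinct latent tails that contains no directed cycle. It may be empty. We call $f$ rationally identifiable \emph{up to scale} if it lies in the field generated by $\bR(\Sigma)$ and the coefficients of $D_0$. In applications, these coefficients are set to one. The next lemma is proved in Appendix~\ref{app:other}.

\begin{lemma}\label{lem:scale}
If an entry of $\oL$, $\Lambda_{\cO,\cO}$ or $\Phi_{\cO,\cO}$ is rationally identifiable up to scale, then it is rationally identifiable.
\end{lemma}

\subsection{The Latent-Subgraph Criterion}\label{sec:lsc}

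A \emph{trek} from $u$ to $w$ is a pair of directed paths with a common source, a left one ending at $u$ and a right one ending at $w$. A pair $(H_1,H_2)$ of node sets \emph{blocks} the trek if the left path meets $H_1$ or the right path meets $H_2$. A system of treks has \emph{no sided intersection} if its left paths are pairwise disjoint and so are its right paths.

\begin{definition}[\citealp{SD}]\label{def:lsc}
Let $v\in\cO$, $Y,Z\subseteq\cO\setminus\{v\}$ and $H_1,H_2\subseteq\cL$. The tuple $(Y,Z,H_1,H_2)$ satisfies the LSC for $v$ if
\begin{itemize}
\item[(i)] $|Y|=|\opa(v)|+|Z|$, $|Z|=|H_1|+|H_2|$ and $Z\cap\opa(v)=\emptyset$;
\item[(ii)] $Y\cap Z=\emptyset$, and $(H_1,H_2)$ blocks all treks from $Y$ to $Z\cup\{v\}$ in $G_\lat$;
\item[(iii)] $G$ has a system of treks from $Y$ to $\opa(v)\cup Z$ with no sided intersection in which all left paths, and all right paths ending in $Z$, lie in $G_\lat$.
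\end{itemize}
\end{definition}

Let $Y^+$ be the set of observed nodes all of whose treks to $Z\cup\{v\}$ in $G_\lat$ are blocked by $(H_1,H_2)$. Then $Y\subseteq Y^+$. Let $Y_1$ consist of the nodes of $Y$ that descend from a node of $\cO\setminus Y^+$. Theorem~3.5 of \citet{SD} states that the semi-direct effects into $v$ are rationally identifiable if those into $Z\cup Y_1$ are.

\section{Completion Criterion}\label{sec:cc}

Give each node $w$ two indices $w^\inn$ and $w^\out$, and give each observed node two more, $w^\sd$ and $w^\obs$. Let $\cI$ be the set of all indices. With blocks in the order $\inn,\out,\sd,\obs$, define the symmetric matrix
\begin{equation}\label{eq:M}
M=\begin{pmatrix}
-\Phi&(I-\Lambda)^\top&J^\top(I-\oL)^\top&0\\
I-\Lambda&0&0&J^\top\\
(I-\oL)J&0&0&I\\
0&J&I&\Sigma
\end{pmatrix}.
\end{equation}
Let $R$ consist of its first two block columns. A \emph{relation} is a vector $\alpha\in\bF^{\cI}$ with $\alpha^\top M=0$. A set $W\subseteq\cI\setminus\{j\}$ \emph{spans} $j$ if row $j$ of $M$ is a linear combination of the rows in $W$. By symmetry, the same then holds for the columns.

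\begin{lemma}\label{lem:rank}
The matrix $M$ has rank $2|V|$, and $\alpha$ is a relation if and only if $\alpha^\top R=0$.
\end{lemma}

\begin{proof}
With $T=(I-\Lambda)^{-1}$, the upper left $2\times2$ block of $M$ has inverse
\[
P_0=\begin{pmatrix}0&T\\T^\top&T^\top\Phi T\end{pmatrix}.
\]
By~\eqref{eq:N}, we have $(I-\oL)J=JN(I-\Lambda)$ and hence $(I-\oL)JTJ^\top=I$. Together with~\eqref{eq:sigma}, this gives $M=RP_0R^\top$. Both claims follow.
\end{proof}

Up to sign and an additive constant, the variance $\phi_w$ stands at position $(w^\inn,w^\inn)$. The coefficient $\lambda_{uw}$ of an edge stands at $(u^\out,w^\inn)$, and the effect $\ol_{uw}$ with $u\rightsquigarrow w$ stands at $(u^\sd,w^\inn)$. The last two also stand at the transposed positions. We call these quantities the \emph{parameters}. Every other entry of $M$ is $0$, $1$ or an observed covariance. Given a set $\cS$ of \emph{solved} parameters, a position is \emph{open} if it holds a parameter outside $\cS$.

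\begin{definition}[Completion criterion]\label{def:cc}
A set $U\subseteq\cI$ is \emph{admissible} for an index $j$ if some set $W$ spans $j$ and $U\times W$ has no open position. The parameter at an open position $(i,j)$ satisfies the \emph{completion criterion} (CC) given $\cS$ if there are relations $\alpha_1,\dots,\alpha_m$ such that
\begin{itemize}
\item[(i)] the support of each $\alpha_t$ is admissible for $j$, and
\item[(ii)] the sum $\alpha_1+\dots+\alpha_m$ is nonzero at $i$ and zero at every $u\ne i$ for which $(u,j)$ is open.
\end{itemize}
\end{definition}

The case $m=1$ has a symmetric description. We call $(U,W)$ a \emph{completing pair} for the parameter at $(i,j)$ if $U$ spans $i$, $W$ spans $j$, and $(i,j)$ is the only open position in $(U\cup\{i\})\times(W\cup\{j\})$.

The reasoning behind the criterion is as follows. If $U\times W$ has no open position, the left kernel of $M_{U,W}$ can be computed from known quantities. If $W$ spans $j$, every vector in this kernel gives a linear equation for column $j$. Condition~(ii) ensures that these equations isolate $M_{ij}$. The full proof is in Appendix~\ref{app:main}.

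\begin{theorem}[CC-identifiability]\label{thm:main}
Suppose that a parameter satisfies the CC given $\cS$. If all parameters in $\cS$ are rationally identifiable, or all are so up to scale, then the same holds for this parameter. For a completing pair $(U,W)$, the identifying formula is
\begin{equation}\label{eq:schur}
M_{ij}=M_{i,W_0}\,M_{U_0,W_0}^{-1}\,M_{U_0,j},
\end{equation}
where $M_{U_0,W_0}$ is any invertible submatrix of $M_{U,W}$ of maximal size.
\end{theorem}

We apply the theorem recursively, starting with the coefficients of a scaling set. The parameters reached in this way are called \emph{CC-identifiable}. Enlarging $\cS$ only closes positions, so the sequence of the steps does not matter.

Relations are best understood through linear combinations of the observed variables. Let $G'$ be $G$ or $G_\sd$, and let $\Lambda'$ be $\Lambda$ or $\Lambda_\sd$ accordingly. Put $u^\tail=u^\sd$ if $G'=G_\sd$ and $u\in\cO$, and put $u^\tail=u^\out$ otherwise. Let $\cI(G')$ consist of the $\inn$, $\tail$ and $\obs$ indices. The parameters with a position in $\cI(G')\times\cI(G')$ are the variances and the edge coefficients $\lambda'_{uw}$ of $G'$.

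\begin{lemma}\label{lem:forms}
The relations supported in $\cI(G')$ are the vectors $\rho(a)$, $a\in\bF^\cO$, whose $\inn$, $\tail$ and $\obs$ parts are
\[
\tau(a)=(I-\Lambda)^{-1}J^\top a,\qquad \kappa(a)=(I-\Lambda')^{-\top}\Phi\,\tau(a),\qquad -a .
\]
Moreover, $\tau_\cO(a)=(I-\oL)^{-1}a$.
\end{lemma}

\begin{proof}
For $\alpha$ supported in $\cI(G')$, the equation $\alpha^\top R=0$ reads $(I-\Lambda')^\top\alpha_\tail=\Phi\alpha_\inn$ and $(I-\Lambda)\alpha_\inn=-J^\top\alpha_\obs$. The last claim follows from~\eqref{eq:total}.
\end{proof}

Thus $a^\top X_\cO=\sum_w\tau_w(a)\varepsilon_w$, and $\kappa_u(a)$ is the covariance of $a^\top X_\cO$ with $X_u$ in the model of $G'$. In particular, $\kappa(a)$ is supported on the descendants of $\supp\tau(a)$, counting each node as its own descendant. The block $\supp\rho(a)\times\supp\rho(b)$ contains a position of $\phi_w$ exactly when $\tau_w(a)\tau_w(b)\ne0$. It contains a position of $\lambda'_{uw}$ exactly when $\kappa_u(a)\tau_w(b)\neq0$ or $\tau_w(a)\kappa_u(b)\ne0$.

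\begin{definition}[Order]
A set $W$ spanning $j$ has \emph{order} at most $k$ if $W\cup\{j\}$ lies in $\cI(G)$ or in $\cI(G_\sd)$ and contains at most $k+1$ indices $w^\inn$ with $w\in\cO$. The CC \emph{at order $k$} uses only such sets $W$. It places no restriction on the admissible sets $U$ or on $m$.
\end{definition}

\begin{theorem}\label{thm:lsc}
Let $(Y,Z,H_1,H_2)$ satisfy the LSC for $v$, and let $\cS$ contain the semi-direct effects into $Z\cup Y_1$. Then every unsolved $\ol_{pv}$ has a completing pair in $\cI(G_\sd)$ of order at most $|Z|$. Hence every effect certified by the LSC with $|H_1|+|H_2|\le k$ is CC-identifiable at order $k$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The next two examples show that the CC at order one reaches effects that the LSC misses for every $k$. We write $e_w$ for the standard unit vectors.

\begin{example}\label{ex:mediator}
Consider Figure~\ref{fig:examples}(a). An LSC tuple for $v$ needs $|Y|+|Z|=2+2|Z|\le3$, so $Z$, $H_1$ and $H_2$ are empty. Then $Y$ can contain only $p_1$, and no tuple exists.

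The effects into $z$ are solved at order zero by Theorem~\ref{thm:lsc} with $Y=\{p_1,p_2\}$. For $G'=G_\sd$, the relations $\rho(e_{p_1})$ and $\rho((I-\oL)e_v)$ give a completing pair for $\ol_{p_1v}$.

It remains to find $\ol_{p_2v}$. By~\eqref{eq:N}, the difference of the rows $p_t^\sd$ and $p_t^\out$ is a nonzero multiple of row $h^\out$. Hence $U=\{p_1^\sd,p_1^\out,p_2^\out\}$ spans $p_2^\sd$. For $b=\lambda_{hz}e_v-\lambda_{hv}e_z$, the vector $\tau(b)$ has support $\{z,v,c\}$. In the rows $U\cup\{p_2^\sd\}$ and the columns $\supp\rho(b)$, the only open position is that of $\ol_{p_2v}$. This is a completing pair of order one.
\end{example}

\begin{example}\label{ex:pool}
Consider Figure~\ref{fig:examples}(b) with $G'=G$ and $\cS=\emptyset$. Put $\gamma_w=\lambda_{hw}$. For $t=1,2$ and $t'=3-t$, let
\[
a_t=\gamma_{y_t}e_{p_t}-\gamma_{p_t}e_{y_t},\qquad
b_t=(I-\oL)(\gamma_{y_{t'}}e_v-\gamma_ve_{y_{t'}}).
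\]
The supports of $\tau(a_t)$ and $\tau(b_t)$ are $\{p_t,y_t,c_0,c_t\}$ and $\{v,y_{t'},c_{t'}\}$. Their further descendants are $\{p_{t'},v\}$ and $\{p_{t'}\}$, respectively. The only open positions in $\supp\rho(a_t)\times\supp\rho(b_t)$ are therefore $(p_1^\out,v^\inn)$ and $(p_2^\out,v^\inn)$. So the support of $\rho(a_t)$ is admissible for $v^\inn$.

The $2\times2$ matrix $(\kappa_{p_s}(a_t))$ is invertible, because its determinant contains the term $\gamma_{y_1}\gamma_{y_2}\phi_{p_1}\phi_{p_2}$. Both effects on $v$ thus satisfy the CC at order one with $m=2$. Explicitly, they solve
\[
\sigma_{y_1y_2}\Big(\sigma_{p_tv}-\sum_s\lambda_{p_sv}\sigma_{p_tp_s}\Big)
=\sigma_{p_ty_{t'}}\Big(\sigma_{y_tv}-\sum_s\lambda_{p_sv}\sigma_{y_tp_s}\Big),\qquad t=1,2.
\]
Each equation uses a pair of proxies as in \citet{KP}. Appendix~\ref{app:pool} shows that no single linear system suffices, so the LSC fails.
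\end{example}

\begin{remark}
The CC can also be cheaper than the LSC when both succeed, since it identifies and reuses coefficients of latent variables. Appendix~\ref{app:order} gives, for each $r$, a graph that is CC-identifiable at order one but needs $|H_1|+|H_2|\ge r$ in the LSC.
\end{remark}

\section{Efficient Algorithm via Linear Algebra}\label{sec:algorithm}

The results of this section are proved in Appendix~\ref{app:other}.

\subsection{Spanning Sets and Matchings}

Define a bipartite graph between the rows $\cI(G)$ and the columns of $R$ by the nonzero entries of $R$. Row $w^\inn$ is joined to the columns $w^\inn$, $w^\out$ and $u^\out$ for $u\to w$. Row $u^\out$ is joined to $u^\inn$ and to $w^\inn$ for $u\to w$. Row $w^\obs$ is joined to $w^\out$. Let $\nu(U)$ be the largest size of a matching of rows in $U$.

\begin{proposition}\label{prop:matching}
For $U\subseteq\cI(G)$, the rows of $M$ indexed by $U$ have rank $\nu(U)$. Hence $U$ spans an index $i\in\cI(G)\setminus U$ if and only if $\nu(U\cup\{i\})=\nu(U)$.
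\end{proposition}

Completing pairs in $\cI(G)$ are thus purely graphical objects. If no edge points from an observed node to a latent node, the rows $u^\sd$ and $u^\out$ agree, and the proposition covers all of $\cI$. In general, we evaluate ranks at a random parameter point.

\subsection{CC-Identifiability at Fixed Order}

Algorithm~\ref{alg} first lists the spanning sets that can be needed. For each of them, it then uses the largest admissible set, so there is no search over the sets $U$.

\begin{algorithm}[t]
\caption{Finding the parameters that are CC-identifiable at order $k$.}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Graph $G$, order $k$, scaling set $D_0$.
\STATE Let $\cS$ be the coefficients of $D_0$, and let $\cC=\emptyset$.
\FOR{$G'\in\{G,G_\sd\}$, $Z\subseteq\cO$ with $1\le|Z|\le k+1$, and $E\subseteq\cI(G')$ with $|E|=|Z|-1$}
\STATE If the relations supported in $\cI(G')$ that vanish on $E$ and at all $w^\inn$ with $w\in\cO\setminus Z$ form a line, add the support of this line to $\cC$.
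\ENDFOR
\REPEAT
\FOR{each open position $(i,j)$}
\STATE For $C\in\cC$ with $j\in C$, put $U_C=\{u:\{u\}\times(C\setminus\{j\})\text{ has no open position}\}$.
\STATE If some sum of relations supported on the sets $U_C$ satisfies Definition~\ref{def:cc}(ii), add the parameter at $(i,j)$ to $\cS$.
\ENDFOR
\UNTIL{$\cS$ no longer changes}
\RETURN $\cS$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
Algorithm~\ref{alg} returns exactly the parameters that are CC-identifiable at order $k$. For fixed $k$, it considers $O(|V|^{2k+1})$ spanning sets and can be run in randomized polynomial time with error probability at most $1/3$.
\end{theorem}

Without a bound on the order, even a single step is hard. Related criteria are known to be NP-hard as well \citep{KCB,BDSW}.

\begin{proposition}\label{prop:hard}
It is NP-complete to decide whether a given edge coefficient has a completing pair in $\cI(G)$ when $\cS=\emptyset$. This holds even for acyclic graphs whose latent nodes are sources.
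\end{proposition}

\section{Linear Systems in the Covariance Matrix}\label{sec:systems}

We now show that the CC exhausts the method behind the LSC. Fix $G'\in\{G,G_\sd\}$. Let $\cS$ be a set of parameters of $G'$ that is \emph{closed}, meaning that it contains a variance $\phi_w$ only if it contains the coefficients of all edges into $w$. Every set of edge coefficients is closed. Fix a node $v$, and let $P$ be the set of tails of the unsolved edges into $v$ in $G'$.

\begin{definition}\label{def:system}
A \emph{valid linear system} for $v$ over $\cS$ is a system $Qx=q$ with
\begin{equation}\label{eq:system}
(Q\ \ q)=C+A^\top\Sigma B,
\end{equation}
where the entries of $A,B,C$ are rational functions of the parameters in $\cS$. We require that in the model of $G'$, with its parameters free, the system has a solution $x=(\Lambda'_{P,v},\psi)$ for some vector $\psi$ of rational functions. If $G'=G_\sd$, we also require that $A,B,C,\psi$ remain defined when the semi-direct effects of $G$ are substituted.

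Valid systems $Q_tx=q_t$, $t=1,\dots,m$, \emph{determine} $\lambda'_{pv}$ if $z_p=\lambda'_{pv}$ for every solution $(z,\psi_1,\dots,\psi_m)$ over $\bF$ of the equations $Q_t\binom{z}{\psi_t}=q_t$, $t=1,\dots,m$.
\end{definition}

The columns of $A$ and $B$ may describe observed variables, residuals, partial residuals, or any other linear combinations that can be formed from solved parameters. The systems may have any shape and any number of nuisance unknowns. It does not matter how their validity was established.

\begin{theorem}[Completeness for linear systems]\label{thm:complete}
If finitely many valid linear systems for $v$ over $\cS$ determine $\lambda'_{pv}$, then $\lambda'_{pv}$ satisfies the CC given $\cS$. If one system suffices, then $\lambda'_{pv}$ has a completing pair in $\cI(G')$.
\end{theorem}

Half-trek and determinantal criteria derive their formulas from one linear system at a time, and the theorem applies to each step that has the form~\eqref{eq:system}. We carry out this verification only for the LSC, which contains the criterion of \citet{BDSW}.

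The proof uses only first derivatives, so it also gives a local characterization. For a parameter $\xi$ of $G'$, let $\partial_\xi\Sigma$ be the partial derivative of the covariance matrix in the model of $G'$, evaluated at $(\Lambda',\Phi)$. A \emph{gradient} of an unsolved coefficient $\lambda'_{pv}$ is a symmetric matrix $\Gamma$ over the algebraic closure $\overline\bF$ such that
\begin{equation}\label{eq:gradient}
\tr(\Gamma\,\partial_\xi\Sigma)=\begin{cases}1,&\xi=\lambda'_{pv},\\0,&\text{for every other parameter }\xi\notin\cS\text{ of }G'.\end{cases}
\end{equation}
For $G'=G$, a gradient exists precisely when the coefficient is generically locally identifiable from $\Sigma$ and $\cS$.

\begin{theorem}\label{thm:ranktwo}
For an unsolved coefficient $\lambda'_{pv}$, the following are equivalent:
\begin{itemize}
\item[(i)] it has a completing pair in $\cI(G')$;
\item[(ii)] it has a gradient of rank at most two.
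\end{itemize}
If $G'=G$, then both are also equivalent to:
\begin{itemize}
\item[(iii)] it is determined by one valid linear system over $\cS$.
\end{itemize}
In particular, a coefficient with a gradient of rank at most two is a rational function of $\Sigma$ and the parameters in $\cS$.
\end{theorem}

For $G'=G$, Proposition~\ref{prop:matching} makes this a necessary and sufficient graphical condition for identification by one linear system. The number two cannot be increased: Appendix~\ref{app:cycle} exhibits a coefficient with a gradient of rank at most three that is not rationally identifiable.

Both theorems are proved in Appendix~\ref{app:main} from the following lemma.

\begin{lemma}\label{lem:key}
Let $a,b\in\overline\bF^{\,\cO}$. Suppose that $a^\top\partial_\xi\Sigma\,b$ is nonzero for some unsolved coefficient $\xi$ of an edge into $v$, and that it vanishes for all unsolved parameters of $G'$ other than such coefficients. After possibly exchanging $a$ and $b$, the following hold:
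\begin{itemize}
\item[(a)] $\tau_v(a)=0$ and $\tau_v(b)\ne0$;
\item[(b)] the set $W=\supp\rho(b)\setminus\{v^\inn\}$ spans $v^\inn$, and $\supp\rho(a)\times W$ has no open position;
\item[(c)] $a^\top\partial_{\lambda'_{uv}}\Sigma\,b=\kappa_u(a)\tau_v(b)$ for all $u\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T=(I-\Lambda')^{-1}$. Differentiate $JT^\top\Phi TJ^\top$, using $dT=T\,d\Lambda'\,T$ and~\eqref{eq:total}. This gives
\begin{equation}\label{eq:derivative}
a^\top\partial_{\phi_w}\Sigma\,b=\tau_w(a)\tau_w(b),\qquad
a^\top\partial_{\lambda'_{uw}}\Sigma\,b=\kappa_u(a)\tau_w(b)+\tau_w(a)\kappa_u(b).
\end{equation}
Thus $\tau_w(a)\tau_w(b)=0$ whenever $\phi_w$ is unsolved. Since $\cS$ is closed, this applies to the head $w$ of every unsolved edge $u\to w$. For such an edge, at most one summand in the second formula is nonzero, so the summands cannot cancel.

For $w\ne v$, both summands therefore vanish. For $w=v$, one of the derivatives is nonzero, so exactly one of $\tau_v(a)$ and $\tau_v(b)$ is nonzero. We may assume (a), and then (c) follows. All open positions of $\supp\rho(a)\times\supp\rho(b)$ now lie in column $v^\inn$. Finally, $\rho(b)$ shows that $W$ spans $v^\inn$ over $\overline\bF$, and hence over $\bF$.
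\end{proof}

\section{Discussion}

The completion criterion removes several restrictions of the LSC. It works one parameter at a time, covers parameters of latent variables, uses the constraints that mediators place on $\oL$, and combines equations from different sets of proxies. By Theorem~\ref{thm:complete}, further progress needs something other than linear systems in the sense of Definition~\ref{def:system}.

Two stronger statements remain unproved. The first is a characterization of rational identifiability. Our converse does not cover nonlinear equations, or systems that couple unsolved coefficients of several structural equations. For semi-direct effects, it covers only systems that are valid in the model of $G_\sd$.

The second is a polynomial-time sufficient condition that contains the LSC for separating sets of unbounded size. Proposition~\ref{prop:hard} concerns the exact problem for one system and does not exclude such a condition.

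\appendix

\section{Proofs of Main Results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bK$ be the subfield of $\bF$ generated by $\bR(\Sigma)$ and $\cS$. Every entry of $M$ at a position that is not open lies in $\bK$. It suffices to show that $M_{ij}\in\bK$.

Let $U_t=\supp\alpha_t$, and let $W_t$ span $j$ with no open position in $U_t\times W_t$. Define
\[
\mathcal Y_t=\{y\in\bF^\cI:\ \supp y\subseteq U_t,\ \ y^\top M_{\cI,W_t}=0\}.
\]
This space contains $\alpha_t$. It has a basis with entries in $\bK$, because $M_{U_t,W_t}$ has entries in $\bK$. Column $j$ is a combination of the columns in $W_t$, so every $y\in\mathcal Y_t$ satisfies $y^\top M_{\cI,j}=0$.

Consider the conditions that $y\in\mathcal Y_1+\dots+\mathcal Y_m$, that $y_i=1$, and that $y_u=0$ for all other open positions $(u,j)$. In terms of the chosen bases, they form a linear system over $\bK$. By Definition~\ref{def:cc}(ii), this system is solvable over $\bF$, and hence over $\bK$. For a solution $y$ over $\bK$,
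\[
M_{ij}=-\sum_{u\ne i}y_uM_{uj}\in\bK .
\]

For a completing pair, adjoining row $i$ and column $j$ to $M_{U,W}$ does not increase its rank. The minor with rows $U_0\cup\{i\}$ and columns $W_0\cup\{j\}$ therefore vanishes, which is~\eqref{eq:schur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $(Q_t\ \ q_t)=C_t+A_t^\top\Sigma B_t$, with solution $x_t=(\Lambda'_{P,v},\psi_t)$. Since the systems determine $\lambda'_{pv}$, the coordinate $z_p$ lies in the row space of the combined system. Hence there are vectors $y_t$ and $c_t$ over $\bF$ with
\[
y_t^\top Q_t=(c_t^\top\ \ 0),\qquad c_t\in\bF^P,\qquad c_1+\dots+c_m=e_p .
\]

In the model of $G'$, differentiate the identity $q_t=Q_tx_t$ with respect to a parameter $\xi\notin\cS$. The matrices $A_t,B_t,C_t$ do not depend on $\xi$, so
\[
A_t^\top\,\partial_\xi\Sigma\,b_t=Q_t\,\partial_\xi x_t,\qquad\text{where } b_t=B_t\binom{-x_t}{1}.
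\]
Evaluate at $(\Lambda',\Phi)$ and multiply by $y_t^\top$. With $a_t=A_ty_t$, we obtain
\[
a_t^\top\partial_\xi\Sigma\,b_t=\begin{cases}c_{t,u},&\xi=\lambda'_{uv}\text{ with }u\in P,\\0,&\text{otherwise.}\end{cases}
\]

Discard the indices $t$ with $c_t=0$, and apply Lemma~\ref{lem:key} to the others, exchanging $a_t$ and $b_t$ if necessary. The relation $\alpha_t=\tau_v(b_t)\rho(a_t)$ has admissible support for $v^\inn$. It vanishes at $v^\inn$ and equals $c_{t,u}$ at $u^\tail$ for $u\in P$. These are the only rows in $\cI(G')$ in which column $v^\inn$ can be open. Since $\sum_tc_t=e_p$, the CC holds at $(p^\tail,v^\inn)$. For $m=1$, we have found a completing pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
By symmetry of $M$, we may take the position of $\lambda'_{pv}$ to be $(i,j)=(p^\tail,v^\inn)$.

Assume (i). By Lemma~\ref{lem:forms}, there are relations $\rho(a)$ and $\rho(b)$, supported in $U\cup\{i\}$ and $W\cup\{j\}$, with $\rho_i(a)=\rho_j(b)=1$. By~\eqref{eq:derivative}, $a^\top\partial_\xi\Sigma\,b$ is the sum of $\rho_r(a)\rho_s(b)$ over the positions $(r,s)$ of $\xi$. Hence $\Gamma=(ab^\top+ba^\top)/2$ is a gradient, and (ii) holds.

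Assume (ii). A quadratic form of rank at most two over $\overline\bF$ is a product of two linear forms, so $\Gamma=(ab^\top+ba^\top)/2$ for some $a,b$. By~\eqref{eq:gradient} and Lemma~\ref{lem:key}, the only open position in $\supp\rho(a)\times\supp\rho(b)$ is $(i,j)$, after a possible exchange. Removing $i$ and $j$ from the two supports gives a completing pair, since linear dependence over $\overline\bF$ implies linear dependence over $\bF$.

Now let $G'=G$. Theorem~\ref{thm:complete} shows that (iii) implies (i). Conversely, $M_{ij}=-\lambda_{pv}$, so~\eqref{eq:schur} says that $\lambda_{pv}$ is the first coordinate of the unique solution of
\[
\begin{pmatrix}1&M_{i,W_0}\\0&M_{U_0,W_0}\end{pmatrix}x=\begin{pmatrix}0\\M_{U_0,j}\end{pmatrix}.
\]
The covariances occur here as one submatrix of $\Sigma$, and all other entries are constants or solved parameters up to sign. After adding zero columns for $P\setminus\{p\}$, this is a valid linear system.

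The final statement follows from (i) and~\eqref{eq:schur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
Solving more parameters preserves completing pairs, so we may assume that $\cS$ consists exactly of the semi-direct effects into $Z\cup Y_1$. Take $G'=G_\sd$. Since $v\notin Y\cup Z$, we have $P=\opa(v)$.

Let $A$ have the columns $(I-\oL)e_y$ for $y\in Y_1$ and $e_y$ for $y\in Y\setminus Y_1$. Let $B$ have the columns $e_p$ for $p\in P$, then $(I-\oL)e_z$ for $z\in Z$, and finally $e_v$. Both matrices involve only parameters in $\cS$. Put $(Q\ \ q)=A^\top\Sigma B$. We use two known facts.
\begin{itemize}
\item[(F1)] The square matrix $Q$ is invertible over $\bF$. This is Claim~5 in the proof of Theorem~3.5 of \citet{SD}, where it is deduced from Definition~\ref{def:lsc}(iii).
\item[(F2)] If $(H_1,H_2)$ blocks all treks between two node sets, then the corresponding block of the covariance matrix has rank at most $|H_1|+|H_2|$ (\citealp{STD}; \citealp{DST} for cyclic graphs).
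\end{itemize}

The columns of $(I-\oL)^{-1}A$ are supported in $Y^+$. Indeed, for $y\in Y_1$ the column is $e_y$. For $y\in Y\setminus Y_1$ it is supported on the observed ancestors of $y$, which all lie in $Y^+$. This remains true when the parameters of $G_\sd$ are free.

By~\eqref{eq:factor}, the columns of $Q$ indexed by $Z$ form the matrix $((I-\oL)^{-1}A)^\top\Omega_{\cO,Z}$. So (F1) implies that $\rk\Omega_{Y^+,Z}=|Z|$, while (F2) gives $\rk\Omega_{Y^+,Z\cup\{v\}}\le|Z|$. Hence $\Omega_{Y^+,v}=\Omega_{Y^+,Z}\psi$ for a vector $\psi$ that is rational in the parameters of $G_\lat$. For $x=(\oL_{P,v},\psi)$, put
\[
b=B\binom{-x}{1}=(I-\oL)\Big(e_v-\sum_{z\in Z}\psi_ze_z\Big).
\]
In the model of $G_\sd$, we then have
\[
q-Qx=A^\top\Sigma b=\big((I-\oL)^{-1}A\big)^\top\Omega\Big(e_v-\sum_{z\in Z}\psi_ze_z\Big)=0 .
\]
Thus $Qx=q$ is valid, and by (F1) it determines every $\ol_{pv}$. Theorem~\ref{thm:complete} provides a completing pair.

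Finally, $\tau_\cO(b)=e_v-\sum_z\psi_ze_z$. Since $\tau_v(b)=1$, no exchange takes place in Lemma~\ref{lem:key}. So $W\cup\{v^\inn\}=\supp\rho(b)$, and $W$ has order at most $|Z|=|H_1|+|H_2|$. The last claim follows by induction along the steps of the LSC.
\end{proof}

\section{Other Proofs}\label{app:other}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Choose nonzero numbers $c_w$ with $c_w=1$ for $w\in\cO$. Replacing $\lambda_{uw}$ by $\lambda_{uw}c_w/c_u$ and $\phi_w$ by $c_w^2\phi_w$ changes neither $\Sigma$ nor the entry $f$ in question. The edges of $D_0$ have distinct latent tails and contain no cycle. We can therefore choose the $c_w$ successively so that nonzero coefficients on $D_0$ are changed to any prescribed nonzero values $t$.

Write $f=g_1(\Sigma,\lambda_{D_0})/g_2(\Sigma,\lambda_{D_0})$ with polynomials $g_1,g_2$. Rescaling shows that $f\,g_2(\Sigma,t)=g_1(\Sigma,t)$ for every such $t$. Take $t$ to be the value of $\lambda_{D_0}$ at a generic parameter point. Then $g_2(\Sigma,t)\ne0$ in $\bF$, and so $f\in\bR(\Sigma)$.
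\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
By Lemma~\ref{lem:rank}, we must compute the rank of the rows $U$ of $R$. This rank is at most $\nu(U)$.

For the other inequality, restrict $M$ to $\cI(G)$ and replace $\Sigma$ by zero. Multiply the row and column of each $\out$ and $\obs$ index by a new indeterminate. This gives a symmetric matrix whose nonzero entries on and above the diagonal are algebraically independent. It suffices to show that a square submatrix with a perfect matching has nonzero determinant.

Let $U_0$ and $W_0$ be its row and column sets. A perfect matching is a bijection $U_0\to W_0$. As a directed graph on the indices, it is a disjoint union of cycles and of paths from $U_0\setminus W_0$ to $W_0\setminus U_0$. Its monomial determines the underlying undirected multigraph. Any other bijection with the same monomial is therefore obtained by reversing some cycles. This does not change the sign, so the monomial does not cancel.
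\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
If $j\in C\in\cC$, then $C\setminus\{j\}$ spans $j$ and has order at most $k$.

Conversely, let $W$ span $j$, with order at most $k$ and $W\cup\{j\}\subseteq\cI(G')$. Then $W\cup\{j\}$ contains a minimal dependent set $C$ of rows with $j\in C$, and the relations supported on $C$ form a line. Let $Z=\{w\in\cO:w^\inn\in C\}$. By Lemma~\ref{lem:forms}, the map $\rho(a)\mapsto\tau_\cO(a)$ is a bijection onto $\bF^\cO$. Hence $1\le|Z|\le k+1$, and the relations in $\cI(G')$ with $\tau_\cO$ supported in $Z$ form a space of dimension $|Z|$. Setting the coordinates outside $C$ to zero cuts this space down to a line, and $|Z|-1$ of these coordinates suffice. Thus $C\in\cC$.

It follows that the sets admissible for $j$ at order $k$ are exactly the subsets of the sets $U_C$. So the algorithm tests exactly the CC at order $k$. There are $O(|V|^{k+1})$ choices of $Z$ and $O(|V|^k)$ choices of $E$. Every pass through the main loop, except the last, solves a new parameter.

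Each test asks for the dimension of the solution space of a homogeneous linear system, or whether some coordinate or sum of coordinates vanishes on that space. By Lemma~\ref{lem:rank}, this reduces to ranks of matrices of polynomial size whose entries are $0$, $\pm1$ or entries of $R$. Multiply the $\sd$ rows of $R$ by $\det(I-\Lambda_{\cL,\cL})$. This changes no test and makes all entries integer polynomials of degree at most $|V|$.

The run over $\bF$ evaluates polynomially many ranks. Each of them is reproduced at any parameter point where one particular nonzero minor, of polynomially bounded degree, does not vanish. By the lemma of \citet{Schwartz}, independent random integers from a range of polynomial size achieve this for all the minors with probability at least $2/3$. At such a point, all ranks can be computed exactly in polynomial time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
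Membership in NP follows from Proposition~\ref{prop:matching}. For hardness, we reduce from the problem of deciding whether a bipartite graph with sides $Y_0,Z_0$ contains $K_{r,r}$ \citep[problem GT24]{GJ}.

Let $\cO=Y_0\cup Z_0\cup\{p,v\}$. Join $p$ to all of $Z_0\cup\{v\}$ and $v$ to all of $Y_0$, and call the edges of the enlarged bipartite graph \emph{free pairs}. The graph $G$ has the edge $p\to v$ and latent nodes $h_1,\dots,h_r$ that point to all observed nodes. For each pair of observed nodes that is not free, it has one further latent node pointing to these two nodes.

Suppose that $Y\subseteq Y_0$ and $Z\subseteq Z_0$ form a $K_{r,r}$. Then $(Y\cup\{p\},Z,\emptyset,\{h_1,\dots,h_r\})$ satisfies the LSC for $v$, using the trivial trek at $p$ and treks $y_l\leftarrow h_l\to z_l$. No node other than $v$ has an observed parent. Since $G_\sd=G$, Theorem~\ref{thm:lsc} gives a completing pair for $\lambda_{pv}$ with $\cS=\emptyset$.

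Conversely, let $\rho(a)$ and $\rho(b)$ be the relations of a completing pair. The supports $Y'$ of $\tau_\cO(a)$ and $Z'$ of $\tau_\cO(b)$ are nonempty and disjoint. Each latent node $h$ is a source, so $\kappa_h=\phi_h\tau_h$. Hence $\tau_h(a)\tau_w(b)=\tau_h(b)\tau_w(a)=0$ for each child $w$ of $h$.

It follows that $\tau_{h_l}(a)=\sum_w\lambda_{h_lw}\tau_w(a)=0$ for all $l$. Any $r$ columns of $(\lambda_{h_lw})$ are independent, so $|Y'|\ge r+1$. Likewise $|Z'|\ge r+1$. If $u\in Y'$ and $w\in Z'$ did not form a free pair, their private latent parent $h$ would have $\tau_h(a)=\lambda_{hu}\tau_u(a)\ne0$, contradicting $\tau_w(b)\neq0$. Thus the free pairs contain $K_{r+1,r+1}$. Deleting $p$ and $v$ leaves a $K_{r,r}$ in the original graph.
\end{proof}

\section{Additional Examples}\label{app:examples}

\subsection{Two Linear Systems May Be Necessary}\label{app:pool}

We continue Example~\ref{ex:pool}. The field $\bR(\Sigma)$ contains the two effects on $v$, and hence the entries of $\Omega$. Thirteen of these entries are algebraically independent. They are the five diagonal entries, the three entries for the pairs confounded by $c_0,c_1,c_2$, and the five entries $\phi_h\gamma_u\gamma_w$ for the pairs $y_1y_2$, $y_1v$, $y_2v$, $p_1v$, $p_2v$. They do not involve the two effects. So all fifteen entries of $\Sigma$ are algebraically independent, and gradients for $\cS=\emptyset$ are unique.

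By~\eqref{eq:derivative} and the supports found in Example~\ref{ex:pool}, the gradient of either effect is
\[
\Gamma=\mu_1(a_1b_1^\top+b_1a_1^\top)+\mu_2(a_2b_2^\top+b_2a_2^\top).
\]
Here $\mu_1$ and $\mu_2$ are nonzero multiples of entries of the inverse of $(\kappa_{p_s}(a_t))$. This $2\times2$ matrix has no zero entry, so $\mu_1\mu_2\ne0$. The supports of $\tau_\cO(a_1)$, $\tau_\cO(b_2)$, $\tau_\cO(b_1)$ and $\tau_\cO(a_2)$ are the four edges of the path $p_1,y_1,v,y_2,p_2$. Hence $a_1,a_2,b_1,b_2$ are linearly independent, and $\Gamma$ has rank four.

By Theorem~\ref{thm:ranktwo}, no single valid linear system over $\cS=\emptyset$ determines either effect. The graph has no other edges between observed nodes. A procedure that identifies such edges by one valid system at a time therefore cannot take its first step. By Theorem~\ref{thm:lsc}, this includes the LSC.

\subsection{Reducing the Order From $r$ to One}\label{app:order}

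Let $h_1,\dots,h_r$ be latent sources, let $h_l$ have the observed children $y_l,z_l,p,v$, and add the edge $p\to v$.

In an LSC tuple for $v$, every latent parent of a node in $Y$ lies in $H_1\cup H_2$. If $p\notin Y$, the $|Z|+1$ treks in Definition~\ref{def:lsc}(iii) have distinct sources in $H_1\cup H_2$, which is impossible. Thus $p\in Y$ and $|H_1|+|H_2|\ge r$.

For the CC, take $G'=G$ and the scaling set $\{h_l\to y_l:1\le l\le r\}$. Let
\[
a=e_{z_l},\qquad b=\lambda_{h_ly_l}e_p-\lambda_{h_lp}e_{y_l}.
\]
The supports of $\tau(a)$ and $\tau(b)$ are $\{z_l,h_l\}$ and $\{p,y_l\}\cup\{h_s:s\ne l\}$. They give a completing pair of order one for $\lambda_{h_lp}$. Once these coefficients are solved, let
\[
a=e_p-\sum_l\frac{\lambda_{h_lp}}{\lambda_{h_ly_l}}e_{y_l},\qquad b=e_v-\lambda_{pv}e_p .
\]
Now the supports are $\{p,y_1,\dots,y_r\}$ and $\{v,h_1,\dots,h_r\}$. All edges into the first set are solved, and $\kappa_{h_l}(a)=0$ for all $l$. This gives a completing pair of order zero for $\lambda_{pv}$. By Lemma~\ref{lem:scale}, the effect is rationally identifiable.

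\subsection{Rank Three Does Not Suffice}\label{app:cycle}

The directed cycle $1\to2\to3\to1$ without latent nodes is a known example in which the coefficients are not rationally identifiable \citep{FDD}. We include the short argument. Put $\Theta=\Sigma^{-1}$ and $\delta_i=1/\phi_i$. With indices modulo three,
\[
\Theta_{i,i+1}=-\lambda_{i,i+1}\delta_{i+1},\qquad \delta_i=\Theta_{ii}-\Theta_{i,i+1}^2/\delta_{i+1}.
\]
Eliminating $\delta_2$ and $\delta_3$ gives a quadratic equation for $\delta_1$. Its leading coefficient is $\Theta_{22}\Theta_{33}-\Theta_{23}^2\ne0$, and its discriminant is $(t+2d)(t-2d)$, where
\[
t=\Theta_{11}\Theta_{22}\Theta_{33}-\Theta_{11}\Theta_{23}^2-\Theta_{22}\Theta_{13}^2-\Theta_{33}\Theta_{12}^2,\qquad d=\Theta_{12}\Theta_{23}\Theta_{13}.
\]
All six parameters are thus algebraic over $\bR(\Sigma)$. Hence the six entries of $\Theta$ are algebraically independent, and $\lambda_{31}$ has a gradient. This gradient is a $3\times3$ matrix, so its rank is at most three.

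The factor $t+2d$ is $\det\Theta$, and $t-2d$ is obtained from it by changing the sign of $\Theta_{12}$. The two factors are irreducible and not proportional, so the discriminant is not a square in $\bR(\Sigma)$. Therefore neither $\delta_1$ nor $\lambda_{31}=-\Theta_{13}/\delta_1$ is rationally identifiable.

\end{document}
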